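\documentclass[letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\spec}{\mathrm{spec}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\fa}{\mathfrak a}

\title{Steklov isospectral deformations in a conformal class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Florentin proved that, when the boundary is Anosov with simple length spectrum, the Steklov spectrum determines a real-analytic conformal factor equal to $1$ on the boundary. We show that it does not determine a smooth one. Every compact connected manifold of dimension $n\geq3$ with connected boundary carries an infinite-dimensional family of smooth, conformal, pairwise non-isometric metrics which coincide near the boundary and have the same Steklov spectrum. The boundary metric can be taken from a dense set, and can be Anosov with simple length spectrum whenever the boundary admits an Anosov metric. Outside a thin collar, the deformation is arbitrary up to finitely many conditions. The construction uses no symmetry and no covering. It also gives infinite-dimensional families of Steklov isospectral potentials, and shows that isospectral sets in a conformal class need not be compact.
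\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Steklov inverse problem for smooth metrics}

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\geq3$ with boundary. Its Dirichlet-to-Neumann map $\Lambda_g$ sends a function on $\partial M$ to the normal derivative of its harmonic extension. The eigenvalues
$$0=\sigma_0<\sigma_1\leq\sigma_2\leq\dots$$
of $\Lambda_g$ form the \emph{Steklov spectrum} $\spec(\Lambda_g)$. The basic inverse problem asks how much of $g$ these numbers determine; see the surveys \cite{GP,CGGS}.

There are positive answers for warped products \cite{DKN}, and for balls among Euclidean domains \cite{Sp}. A result for a wide class of geometries was obtained by Florentin \cite{Fl}. He assumes that the boundary metric $g^\circ$ is Anosov with simple length spectrum, and proves that if $c|_{\partial M}=1$ and $\spec(\Lambda_{cg})=\spec(\Lambda_g)$, then $c-1$ vanishes to infinite order on $\partial M$. Hence $c\equiv1$ if $c$ is real-analytic. He proves similar statements for deformations and for potentials, and the magnetic case is treated in \cite{DF}. These theorems follow the model of the spectral rigidity of closed negatively curved manifolds \cite{GK,CS}, where no analyticity is needed. It is therefore natural to ask whether analyticity can be dropped. The trace formula cannot decide this, because it does not see smoothing perturbations of $\Lambda_g$.

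The known counterexamples do not decide it either. Sunada's method needs a common covering; see \cite{GHW}, and \cite{HST} for a recent application to plane domains. The continuous families of \cite{GHW}, which live for instance on balls of dimension greater than $5$, need an isometric torus action. This is impossible when the boundary is Anosov.

In this paper we show that smooth rigidity fails, on manifolds of arbitrary topology, and that isospectral sets can be infinite-dimensional.

\subsection{Main results}

Let $(N,h)$ be a closed connected manifold. We write $\lambda_0^2<\lambda_1^2\leq\dots$ for the eigenvalues of $-\Delta_h$, and $(\phi_j)$ for a real orthonormal basis of eigenfunctions. We shall need a weak Diophantine condition.

\begin{definition}\label{def:tame}
The metric $h$ is \emph{tame} if there are $\theta\in(0,1)$ and $x_0\in N$ such that, for all large $j$,
$$\lambda_{j+1}-\lambda_j\geq e^{-\lambda_j^\theta},\qquad|\phi_j(x_0)|\geq e^{-\lambda_j^\theta}.$$
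\end{definition}

\begin{theorem}\label{th:main}
Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\geq3$ with connected boundary. Assume that $g$ is a product near $\partial M$ and that $g^\circ$ is tame. Let $\Omega$ be the complement of a sufficiently thin closed collar of $\partial M$.

Then there are a subspace $\mathcal T\subset C_c^\infty(\Omega)$ of finite codimension, a number $\varepsilon>0$, and pairwise distinct smooth positive functions $c_\xi$ on $M$, indexed by the $\xi\in\mathcal T$ with $\|\xi\|_\infty<\varepsilon$, such that:
\begin{enumerate}
\item $\spec(\Lambda_{c_\xi g})=\spec(\Lambda_{c_0g})$ for all $\xi$, multiplicities included;
\item all the $c_\xi$ are equal to $1$ on a fixed neighbourhood of $\partial M$;
\item on $\Omega$, the function $c_\xi^{(n-2)/2}-c_0^{(n-2)/2}-\xi$ lies in a fixed finite-dimensional space and is $O(\|\xi\|_\infty^2)$;
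\item on finite-dimensional subspaces of $\mathcal T$, the map $\xi\mapsto c_\xi$ is real-analytic with values in each $C^m(M)$.
\end{enumerate}
The function $c_0$ can be taken arbitrarily close to $1$ in $C^\infty(M)$.
\end{theorem}

The assumption on the boundary can always be achieved by a small perturbation.

\begin{theorem}\label{th:tame}
On a closed connected manifold of dimension at least $2$, tame metrics are $C^\infty$-dense in every conformal class. Every Anosov metric is a $C^\infty$ limit of tame Anosov metrics with simple length spectrum.
\end{theorem}

\begin{corollary}\label{cor:main}
Every compact connected manifold $M$ of dimension $n\geq3$ with connected boundary carries an infinite-dimensional family of smooth, conformal, pairwise non-isometric Steklov isospectral metrics which coincide near $\partial M$. If $\partial M$ admits an Anosov metric, their common boundary metric can be taken Anosov with simple length spectrum.
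\end{corollary}

Thus real-analyticity of the conformal factor cannot be removed from the uniqueness statements of \cite{Fl}, even for deformations which are analytic in the parameter. Handlebodies of genus at least $2$ give examples in dimension $3$. The same conclusion holds for potentials (Corollary \ref{cor:pot}), and the isospectral sets are not compact (Corollary \ref{cor:comp}).

\begin{remark}
Theorem \ref{th:main} has to be compared with Jammes' theorem \cite{Ja}, which prescribes finitely many Steklov eigenvalues in a conformal class. Here the whole spectrum is preserved exactly. To our knowledge, these are the first non-trivial Steklov isospectral deformations with Anosov boundary, and the first on manifolds of arbitrary topology in dimension $n\geq3$.
\end{remark}

\subsection{Plan of the paper}

The first variation of $\sigma_j$ under a conformal change is given by $|\nabla u_j|^2$, where $u_j$ is the eigenfunction. We have no useful lower bound on the linear independence of these functions, so we first modify the eigenfunctions.

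We place weak scatterers, called \emph{emitters}, on the normal segment above $x_0$. They add to $u_j$ a small, slowly varying tail proportional to $\phi_j(x_0)$. Other scatterers, called \emph{receivers}, are insensitive to the square of the main part of $u_j$, but detect its product with the tail. This product is \emph{linear} in $\phi_j$. Orthogonality of the $\phi_j$ then allows us to move all the high eigenvalues independently. The tail also makes $\sigma_j$ sensitive to the deformation in $\Omega$, and a third family of scatterers, the \emph{correctors}, cancels this effect.

Section \ref{sec:pre} expresses isospectrality through reflection coefficients. Section \ref{sec:cell} shows that all these scatterers, which are anisotropic, can be imitated by conformal changes. Theorem \ref{th:main} is proved in Section \ref{sec:main}, and the corollaries in Section \ref{sec:fur}. Theorem \ref{th:tame} is proved in Appendix \ref{app}.

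Some ideas come from elsewhere. The imitation of anisotropy by oscillating scalar coefficients goes back to homogenization \cite{MS}. Inclusions with finitely many vanishing multipole moments appear in \cite{AKLL}, and fixed point constructions of conductivities invisible to finitely many measurements appear in \cite{CHS}. Theorem \ref{th:tame} is a quantitative relative of Uhlenbeck's genericity theorem \cite{Uh}. Its eigenvalue gaps come from Minami's estimate \cite{Mi}, proved as in \cite{CGK}.

\subsection*{Notations}
We put $(N,h)=(\partial M,g^\circ)$ and $A=\sqrt{-\Delta_h}$. The letter $C$ denotes large constants, which may change from line to line. In Sections \ref{sec:pre}--\ref{sec:main} all pairings are bilinear, also for complex coefficients.

\section{Preliminaries}\label{sec:pre}

Multiplying $g$ by a constant preserves tameness, after increasing $\theta$. We may therefore assume that $g=dt^2+h$ on $N\times[-1,3]$, that $\partial M=\{t=-1\}$, and that $M\setminus\Omega=\{t\leq2\}$. Let $M_0=M\setminus\{t<0\}$.

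We replace a conformal factor $c$ by the conductivity $\gamma=c^{(n-2)/2}$. All our conductivities are continuous, equal to $1$ for $t\leq0$, and satisfy $|\gamma-1|\leq1/2$. For real $\gamma$, the Steklov eigenvalues $\sigma_j(\gamma)$ of $cg$ are the min-max values of $\int_M\gamma|\nabla u|^2/\int_{\partial M}u^2$. We also allow complex $\gamma$, in order to use Cauchy estimates.

\subsection{Reflection coefficients}

Put $q(\mu)=\mu\coth\mu$ and $s(\mu)=\mu/\sinh\mu$. Dirichlet--Neumann bracketing at $t=0$ gives
\begin{equation}\label{eq:br}
\lambda_j\tanh\lambda_j\leq\sigma_j(\gamma)\leq q(\lambda_j)
\end{equation}
for every real $\gamma$. These intervals have length $O(\lambda_je^{-2\lambda_j})$. By tameness, the $j$-th one is disjoint from all the others when $j$ is large.

Fix a real conductivity $\gamma_*$, to be chosen later, and write $\sigma_j=\sigma_j(\gamma_*)$. For large $j$, set
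$$\zeta_{jj}=\lambda_j,\qquad\zeta_{jk}=q(\lambda_k)+\frac{s(\lambda_k)^2}{\sigma_j-q(\lambda_k)}\quad(k\neq j).$$
Let $\iota$ denote the trace on $\{t=0\}$. On $H^1(M_0)$, define
$$\fa_j^\gamma(u,w)=\int_{M_0}\gamma\,\nabla u\cdot\nabla w+\sum_k\zeta_{jk}\langle\iota u,\phi_k\rangle\langle\iota w,\phi_k\rangle .$$
Let $\fa^\gamma$ be the same form with $q(\lambda_k)$ in place of $\zeta_{jk}$. It is the energy on $M$ of the functions extended harmonically to $\{t\leq0\}$ with zero values on $\partial M$. It is therefore coercive, and its inverse $\G^\gamma$ is the Dirichlet Green operator of $\gamma$ on $M$.

\begin{lemma}\label{lem:refl}
The following holds for large $j$, uniformly in $\gamma$ and $\gamma_*$.
\begin{enumerate}
\item The form $\fa_j^\gamma$ is coercive, and its inverse satisfies, in operator norm,
\begin{equation}\label{eq:lap}
\G_j^\gamma=\G^\gamma+\int_0^1e^{-\lambda_ju}\,\G^\gamma\iota^*K^\gamma(u)\,\iota\,\G^\gamma\,du+O(e^{-\lambda_j/2}).
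\end{equation}
The operators $K^\gamma(u)$ are uniformly bounded on $L^2(N)$, holomorphic in $\gamma$, and independent of $j$.
\item Define $U_j^\gamma$ and $R_j(\gamma)$ by
$$\fa_j^\gamma(U_j^\gamma,w)=2\lambda_j\langle\iota w,\phi_j\rangle\quad\text{for all }w,\qquad R_j(\gamma)=2\lambda_j\langle\iota U_j^\gamma,\phi_j\rangle .$$
If $\gamma$ is real and $R_j(\gamma)=R_j(\gamma_*)$, then $\sigma_j(\gamma)=\sigma_j(\gamma_*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use the identity
$$\frac{s^2}{\sigma-q}=\int_0^1e^{-\sigma u}s^2e^{uq}\,du+\frac{s^2e^{q}e^{-\sigma}}{\sigma-q}.$$
The function $s^2e^q$ is bounded, and $|\sigma_j-q(\lambda_k)|\geq\frac12e^{-\lambda_j^\theta}$ for $k\neq j$. For $k=j$, both the integral and $\zeta_{jj}-q(\lambda_j)$ are $O(\lambda_j^2e^{-\lambda_j})$. Hence
$$\fa_j^\gamma-\fa^\gamma=\int_0^1e^{-\lambda_ju}\iota^*B(u)\iota\,du+O(e^{-\lambda_j/2}),\qquad B(u)=s(A)^2e^{uq(A)}.$$
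This is $O(1/\lambda_j)$, which gives coercivity. Extend $B$ by zero for $u>1$. The Neumann series is a Laplace transform with kernel
$$K^\gamma=\sum_{m\geq0}(-1)^{m+1}B*(\iota\G^\gamma\iota^*B)^{*m},$$
and $\|K^\gamma(u)\|\leq Ce^{Cu}$. Truncating at $u=1$ gives \eqref{eq:lap}.

(2) Let $u$ be an eigenfunction of $\gamma_*$ for $\sigma_j$. On $[-1,0]$, its component $y_k(t)$ along $\phi_k$ is a multiple of
$$\cosh\lambda_k(t+1)-\sigma_j\lambda_k^{-1}\sinh\lambda_k(t+1).$$
A computation gives $y_k'(0)=\zeta_{jk}y_k(0)$ for $k\neq j$. By Green's formula,
$$\fa_j^{\gamma_*}(u,w)=\big(\lambda_jy_j(0)-y_j'(0)\big)\langle\iota w,\phi_j\rangle .$$
The coefficient is non-zero by coercivity, so we may normalize $u$ to equal $U_j^{\gamma_*}$ on $M_0$.

If $R_j(\gamma)=R_j(\gamma_*)$, the $j$-th components of $U_j^\gamma$ and $u$ have the same value at $t=0$. They also have the same derivative $\lambda_jy_j(0)-2\lambda_j$. So $U_j^\gamma$ extends, component by component, to an eigenfunction of $\gamma$ with eigenvalue $\sigma_j$. By \eqref{eq:br}, this eigenvalue has index $j$.
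\end{proof}

\subsection{Dipole fields}

Let $G^\gamma(X,Y)$ be the kernel of $\G^\gamma$, and let $H_Y^\gamma=\partial_{t_Y}G^\gamma(\cdot,Y)$. Suppose that $\gamma$ stays in a bounded set of $C^\infty(\{t\leq7/4\})$. Duality and interior elliptic estimates give, for $X,Y\in\{-1/2\leq t\leq3/2\}$ and $i\geq1$,
\begin{equation}\label{eq:green}
\|\nabla H_Y^\gamma\|_{L^2(M\setminus B(Y,r))}\leq Cr^{-n/2},\qquad|\nabla_X^i\nabla_Y^{i'}H_Y^\gamma(X)|\leq C\,\dist(X,Y)^{1-n-i-i'}.
\end{equation}

\begin{lemma}\label{lem:dip}
There are real functions $f_0\in C_c^\infty(N\times(2,3))$, arbitrarily small in $C^\infty$, such that $\gamma_0=1+f_0$ has the following property. For some $t_0>0$ and $C$,
$$|\nabla H_Y^{\gamma_0}(X)|\geq C^{-1}\qquad\text{for }Y\in\{x_0\}\times[0,t_0],\quad X\in N\times[0,t_0],\quad X\neq Y.$$
\end{lemma}

\begin{proof}
The Hessian of $|X|^{2-n}$ is invertible. The bound therefore holds in a fixed neighbourhood of $Y_\infty=(x_0,0)$, for all small $f_0$. By continuity, it remains to arrange that $\nabla H_{Y_\infty}^{\gamma_0}$ has no zero on a given compact set $Z\subset(N\times\{0\})\setminus\{Y_\infty\}$.

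Let $X\in Z$ and $0\neq e\in T_XM$. Put $H=H^1_{Y_\infty}$ and $G_e=e\cdot\nabla_XG^1(X,\cdot)$. The derivative of $e\cdot\nabla H^{1+f_0}_{Y_\infty}(X)$ at $f_0=0$, in the direction $f$, is $-\int f\,\nabla H\cdot\nabla G_e$.

Suppose that it vanishes for all $f$. Harmonic functions on $N\times(0,3)$ are analytic in $t$, so $\nabla H\cdot\nabla G_e=0$ on $N\times(0,3)$. By unique continuation, $H-H(X)$ vanishes at $X$ to a finite order $k\geq1$. Its leading term, in normal coordinates $z$, is a harmonic polynomial $P$. The leading term of $G_e$ is a multiple of $e\cdot z/|z|^n$. Hence
$$|z|^2\,e\cdot\nabla P=nk\,(e\cdot z)P .$$
So $|z|^2$ divides $P$, which is impossible for a non-zero harmonic polynomial.

The derivative in $f_0$ is thus onto $T_XM$ at every point of $Z$. By compactness, this remains true for small $f_0$ in a suitable finite-dimensional space. Since $\dim N<n$, the parametric transversality theorem shows that almost every such $f_0$ is suitable.
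\end{proof}

We fix such a $\gamma_0$ from now on.

\section{Conformal changes with prescribed local response}\label{sec:cell}

Let $B=B(Y,r)$ be a small ball with $Y\in N\times[0,1]$, and let $\omega\in C_c^\infty(B)$ be small. For $u,w\in H^1(B)$, define
$$E_\omega(u,w)=\big\langle(\Lambda_{B,1+\omega}-\Lambda_{B,1})u|_{\partial B},w|_{\partial B}\big\rangle,$$
where $\Lambda_{B,\gamma}$ is the Dirichlet-to-Neumann map of the conductivity $\gamma$ in $B$. We write $\tilde u$ for the $g$-harmonic function in $B$ with the same boundary values as $u$.

A \emph{response} at $Y$ is a complex symmetric bilinear form $S$ on $2$-jets at $Y$ which vanishes on constants. By $S(u,w)$ we always mean its value on the jets of $\tilde u$ and $\tilde w$.

\begin{proposition}\label{pr:cell}
For every $m\geq2$, there are constants $C_m$ and $C_{m,\nu}$ with the following property. Let $r,\rho/r,\epsilon\in(0,1/C_m)$. For every response $S$ with $\|S\|<\epsilon^2\rho^{n+2}/C_m$, there is $\omega(S)\in C_c^\infty(B(Y,\rho))$ such that
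$$\|\omega(S)\|_{C^\nu}\leq C_{m,\nu}\,\epsilon\rho^{-\nu}\quad\text{for all }\nu,$$
$$|E_{\omega(S)}(u,w)-S(u,w)|\leq C_m(\rho/r)^m\|\nabla u\|_{L^2(B)}\|\nabla w\|_{L^2(B)} .$$
The function $\omega(S)$ is holomorphic in $S$, and is real when $S$ is real.
\end{proposition}

We start with a Euclidean statement. Let $(P_\alpha)$ be a basis of real homogeneous harmonic polynomials on $\R^n$ of degrees $1\leq d_\alpha\leq m$. For $\omega\in C_c^\infty(B(0,1))$, define the symmetric matrices
$$L(\omega)_{\alpha\beta}=\int\omega\,\nabla P_\alpha\cdot\nabla P_\beta,\qquad Q(\omega)_{\alpha\beta}=\big\langle\nabla\omega\cdot\nabla P_\alpha,(-\Delta)^{-1}(\nabla\omega\cdot\nabla P_\beta)\big\rangle .$$
Let $\mathcal W\subset C_c^\infty(B(0,1))$ be the real functions orthogonal to all polynomials of degree at most $3m$.

\begin{lemma}\label{lem:reg}
The map $(\omega_1,\omega_2)\mapsto L(\omega_2)-Q(\omega_1)$, defined for $\omega_1\in\mathcal W$, has a zero at which its differential is onto the symmetric matrices.
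\end{lemma}

\begin{proof}
We use the following result \cite[Lemma 20.8]{AS}. Let $Q$ be a quadratic map from a finite-dimensional space to $\R^p$. If every non-trivial linear combination of its components is negative definite on some $p$-dimensional subspace, then $Q$ has a zero at which $dQ$ is onto.

We apply it to $Q$ modulo the range of $L$. It suffices to show that, for each symmetric matrix $K\neq0$ orthogonal to this range, $\langle K,Q\rangle$ is negative definite on subspaces of $\mathcal W$ of arbitrarily large dimension. Indeed, compactness of the unit sphere of such $K$ then reduces $\mathcal W$ to a finite-dimensional space.

Put $K(X,X')=\sum K_{\alpha\beta}P_\alpha(X)P_\beta(X')$. The condition on $K$ says that $K(X,X)$ is harmonic. Hence
$$\widetilde K(X,X')=K(X,X')-\tfrac12K(X,X)-\tfrac12K(X',X')$$
is non-zero, symmetric, harmonic in each variable, and zero on the diagonal. As $Q$ vanishes when one of its polynomials is constant, we may replace $K$ by $\widetilde K$.

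Let $V=\Delta\omega$. For harmonic $P,P'$ we have $2\nabla\omega\cdot\nabla P=\Delta(\omega P)-PV$, and so
$$4Q(\omega)(P,P')=\langle PV,(-\Delta)^{-1}P'V\rangle+\int\omega V\,PP'-\int\omega\nabla\omega\cdot\nabla(PP').$$
The last two terms disappear after contraction with $\widetilde K$. Therefore $\langle K,Q(\omega)\rangle$ is a positive multiple of
$$\iint V(X)V(X')\,\widetilde K(X,X')\,|X-X'|^{2-n}\,dX\,dX' .$$

Write $\widetilde K(Z+z/2,Z-z/2)=K_k(Z,z)+O(|z|^{k+1})$, where $K_k\neq0$ is homogeneous of degree $k$ in $z$. Then $k$ is even, $2\leq k\leq2m$, and $K_k$ is harmonic in $z$. Choose $Z\in B(0,1)$ with $K_k(Z,\cdot)\neq0$, and take $\omega=\omega_0((\cdot-Z)/\delta)$ with $\omega_0\in\mathcal W$. After division by a power of $\delta$, the double integral converges as $\delta\to0$ to a non-zero constant multiple of
$$\int|\xi|^4\,|\widehat\omega_0(\xi)|^2\,K_k(Z,\xi)\,|\xi|^{-2k-2}\,d\xi .$$
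Here we used the identity $K_k(Z,\partial_\xi)|\xi|^{-2}=(-2)^kk!\,K_k(Z,\xi)|\xi|^{-2k-2}$ for $\xi\neq0$, and the vanishing of $\widehat\omega_0$ to high order at $0$.

The harmonic polynomial $K_k(Z,\cdot)$ has mean zero on the sphere, so it takes both signs. Take $\omega_0=\Delta^{2m}(\chi\cos(\xi_0\cdot X))$, with $\chi$ in any finite-dimensional space of test functions and $\xi_0$ large in a suitable direction. This gives definite subspaces of either sign and of any dimension. They remain definite for small $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:cell}]
Use normal coordinates at $Y$. On a ball of fixed radius there are real $g$-harmonic functions $u_\alpha=P_\alpha+O(|X|^{d_\alpha+1})$, with bounds uniform in $Y$. They are obtained by solving Dirichlet problems on a small ball and taking linear combinations. By interior estimates, a harmonic function in $B$ can be written $u=u(Y)+\sum c_\alpha u_\alpha+u'$, where $u'=O(|X|^{m+1})$ and
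$$|c_\alpha|\leq C_mr^{1-n/2-d_\alpha}\|\nabla u\|_{L^2(B)},\qquad\|\nabla u'\|_{L^2(B(Y,\rho))}\leq C_m(\rho/r)^m\|\nabla u\|_{L^2(B)}.$$
For harmonic $u,w$,
\begin{equation}\label{eq:E}
E_\omega(u,w)=\int\omega\nabla u\cdot\nabla w-\langle\omega\nabla u,\Gamma_\omega(\omega\nabla w)\rangle .
\end{equation}
Here $\Gamma_\omega F=\nabla v$, where $v\in H_0^1(B)$ solves $\mathrm{div}((1+\omega)\nabla v)=\mathrm{div}\,F$. The contribution of $u'$ is therefore within the allowed error. It remains to match the matrices
$$\widehat E_{\alpha\beta}=\rho^{2-n-d_\alpha-d_\beta}E_\omega(u_\alpha,u_\beta),\qquad\widehat S_{\alpha\beta}=\rho^{2-n-d_\alpha-d_\beta}S(u_\alpha,u_\beta)$$
up to $O(\rho^m)$. Note that $\|\widehat S\|\leq C\rho^{-n-2}\|S\|$.

Take $\omega(\rho X)=\epsilon\omega_1(X)+\epsilon^2\omega_2(X)$. Here $(\omega_1,\omega_2)$ lies near the zero of Lemma \ref{lem:reg}, in a complex finite-dimensional affine space on which the differential is bijective. The term of $\widehat E$ which is linear in $\epsilon$ is $O(\rho^m)$, by Taylor's formula and the vanishing moments of $\omega_1$. We leave it in the error.

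By \eqref{eq:E}, the rest of $\widehat E$ equals $\epsilon^2\Psi(\omega_1,\omega_2)$, where $\Psi$ is holomorphic. As $\epsilon$, $r$ and $\rho/r$ tend to $0$, the map $\Psi$ converges uniformly to $L(\omega_2)-Q(\omega_1)$. The inverse function theorem solves $\Psi=\epsilon^{-2}\widehat S$ when $C_m$ is large enough.
\end{proof}

\section{Construction of the isospectral deformations}\label{sec:main}

Fix exponents $\theta<b<b'<a<1$. We take $1-b$ small in terms of $n$, as specified before Proposition \ref{pr:rec}. There are two further parameters: a small $\varepsilon_0$, and then a large integer $k_0$. Constants do not depend on them, and $o(1)$ refers to $k_0\to\infty$. An index $j$ is \emph{high} if $\lambda_j\geq2k_0$. We often write $\lambda$ for $\lambda_j$.

\subsection{The scatterers}

\subsubsection*{A grid of depths}
Let $p\geq10/(1-a)$ be an integer. For $i\geq1$, put $h_i=2^{-pi}$ and $J_i=\lceil2^{ib'/(1-a)}\rceil$. The \emph{grid} consists of the points of $(0,1)$ which belong to $h_i\mathbb Z\cap[2^{-i},2^{2-i})$ for some $i$.

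For $t\in[2^{-i},2^{1-i})$ with $t\leq3/4$, take the first $J_i$ multiples $t'$ of $h_i$ with $t'\geq t$. They lie in the grid. Let $L_{t'}(t)$ be the Lagrange interpolation coefficients at $t$ for these nodes, and set $L_{t'}(t)=0$ for the other grid points. Then $\sum_{t'}|L_{t'}(t)|\leq2^{J_i}$, and for large $\lambda$,
\begin{equation}\label{eq:int}
\Big|e^{-2\lambda t}-\sum_{t'}L_{t'}(t)e^{-2\lambda t'}\Big|\leq e^{-\lambda^{b'}/C}e^{-2\lambda t}+e^{-3\lambda^a}.
\end{equation}
Indeed, if $t\leq2\lambda^{a-1}$, the interpolation error is at most $(2\lambda h_i)^{J_i}e^{-2\lambda t}$, with $2\lambda h_i\leq1/e$ and $J_i\geq\lambda^{b'}/C$. Otherwise it is at most $(1+2^{J_i})e^{-4\lambda^a}$, with $J_i\leq C\lambda^{b'}$.

\subsubsection*{Weights}
Let $W(\lambda)=\lambda^a$ and $\widetilde W(\lambda)=\lambda^a+\lambda^b$. For $k\geq k_0$, let $D_k$ be the first grid point with $D_k\geq W'(k)$. Then $D_k-W'(k)\leq k^{-10}$. Put $\widetilde D_k=(D_k+D_{k+1})/2$, and define $\mu_k$ by $\widetilde W'(\mu_k)=\widetilde D_k$. We have $\mu_k\geq k$, $\mu_k/k\to1$ and $\mu_{k+1}-\mu_k\to1$. Set
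\begin{align*}
\alpha_k&=e^{-W(k)+kW'(k)},&\tau_k(\lambda)&=\alpha_ke^{-\lambda D_k},&\tau&=\sum_k\tau_k,\\
\tilde\alpha_k&=e^{-\widetilde W(\mu_k)+\mu_k\widetilde D_k},&\tilde\tau_k(\lambda)&=\tilde\alpha_ke^{-\lambda\widetilde D_k},&\tilde\tau&=\Big(\sum_k\tilde\tau_k^2\Big)^{1/2}.
\end{align*}
Both $\alpha_k$ and $\tilde\alpha_k$ are at most $e^{-(1-a)k^a}$. Comparing $W$ and $\widetilde W$ with their tangent lines gives
\begin{equation}\label{eq:w1}
\begin{aligned}
\tau_k(\lambda)&\leq\exp\big(-W(\lambda)-C^{-1}(\lambda-k)^2(\lambda+k)^{a-2}\big),\\
\tilde\tau_k(\lambda)&\leq\exp\big(-\widetilde W(\lambda)-C^{-1}(\lambda-\mu_k)^2(\lambda+k)^{a-2}\big).
\end{aligned}
\end{equation}
For $\lambda\geq2k_0$, the terms with $k$, respectively $\mu_k$, near $\lambda$ give
\begin{equation}\label{eq:w2}
\tau(\lambda)\geq C^{-1}\lambda^{1-a/2}e^{-W(\lambda)},\qquad\tilde\tau(\lambda)\geq C^{-1}e^{-\widetilde W(\lambda)}.
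\end{equation}
By \eqref{eq:w1}, inserting a factor $k^C$ or $e^{Ck^{b'}}$ in a sum of $\tau_k(\lambda)$ or $\tilde\tau_k(\lambda)$ costs a factor $\lambda^{C'}$ or $e^{C'\lambda^{b'}}$.

We call a sequence \emph{negligible} if it is $O(\exp(-2\lambda_j^a-\frac32\lambda_j^b))$. By tameness, \eqref{eq:w2} and Weyl's law, a negligible sequence divided by
\begin{equation}\label{eq:Z}
Z_j=2\lambda_j^3\,\phi_j(x_0)\,\tau(\lambda_j)\,\tilde\tau(\lambda_j)
\end{equation}
has norm $o(1)$ in $\ell^2$ of the high indices.

\subsubsection*{Cells}
Let $p'$ be large, depending only on $n$. For each $k\geq k_0$, partition $N$ into sets $N_{k\nu}$ of diameter at most $k^{-p'}$. Choose them with points $x_{k\nu}\in N_{k\nu}$ which are at distance at least $k^{-p'}/C$ from each other and from $x_0$.

The \emph{cells} are balls $B_i$, centred at the points $(x_0,t')$ with $t'$ in the grid, and at the points $(x_{k\nu},\widetilde D_k)$. If $t_i$ is the depth of the centre of $B_i$, put
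$$k_i=\max\big(k_0,(a/t_i)^{1/(1-a)}\big),\qquad\delta_i=e^{-(1-a)k_i^a/4}.$$
The radius of $B_i$ is $r_i=k_i^{-p''}$, with $p''$ so large that the cells are disjoint. There are $O(k^C)$ cells with $k_i\leq k$. Separating the cases $t_i\geq8\lambda^{a-1}$ and $t_i<8\lambda^{a-1}$, we can fix $K$ such that
\begin{equation}\label{eq:K}
\sum_ie^{-Kk_i^a}e^{-\lambda t_i/2}\leq Ce^{-3\lambda^a}.
\end{equation}

Let $m(k)\leq\log k$ tend to infinity so slowly that $C_{m(k)}$, and $C_{m(k),\nu}$ for $\nu\leq m(k)$, are at most $\log k$. In $B_i$, apply Proposition \ref{pr:cell} with
$$m=m(k_i),\qquad\rho=e^{-2Kk_i^a/m},\qquad\epsilon=e^{-(1-a)k_i^a/10}.$$
For $k_0$ large, we obtain functions $\omega_i(S_i)$, defined for $\|S_i\|<\delta_i$, with
\begin{equation}\label{eq:cell}
\begin{gathered}
\|\omega_i(S_i)\|_{C^\nu}\leq C_\nu e^{-(1-a)k_i^a/20}\quad\text{for all }\nu,\\
|E_{\omega_i}(u,w)-S_i(u,w)|\leq e^{-Kk_i^a}\|\nabla u\|_{L^2(B_i)}\|\nabla w\|_{L^2(B_i)}.
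\end{gathered}
\end{equation}
So $\sum_i\omega_i$ is smooth, vanishes for $t\leq0$, and is $o(1)$ in $C^\infty$.

Let $\mathcal X$ be the closure of $C_c^\infty(\Omega)$ in the uniform norm. We consider the conductivities
\begin{equation}\label{eq:gam}
\gamma=\gamma_0+f+\sum_i\omega_i(S_i),\qquad f\in\mathcal X,\quad\|f\|_\infty<\varepsilon_0 .
\end{equation}

\subsubsection*{Responses}
In the cell centred at $(x_0,t')$ we take
$$S(u,w)=\Big(\kappa_{t'}+\sum_{k:\,D_k=t'}\alpha_k\Big)\,u_tw_t .$$
The $\alpha_k$ are the \emph{emitters}. The numbers $\kappa_{t'}$ are the \emph{correctors}, and satisfy $|\kappa_{t'}|<\delta_i/2$.

The cells centred at $(x_{k\nu},\widetilde D_k)$ are the \emph{receivers}. There we take
\begin{equation}\label{eq:recv}
S(u,w)=\tilde\alpha_k|N_{k\nu}|\,\beta_k(x_{k\nu})\cdot\big(u_t\nabla_xw_t+w_t\nabla_xu_t-u_{tt}\nabla_xw-w_{tt}\nabla_xu\big).
\end{equation}
The vector fields $\beta_k$ on $N$ are defined in \eqref{eq:beta} below. They depend linearly on a parameter $y\in\ell^2$, and $\|\beta_k\|_{C^1}\leq k^C\|y\|$ with $C=C(n)$. For $\|y\|<1$, all these responses satisfy $\|S_i\|<\delta_i$.

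We write $\gamma=\gamma(f,y,\kappa)$, and we define $\gamma_*=\gamma(0,0,0)$. This conductivity is real, and it is the one used in Lemma \ref{lem:refl}.

\subsection{The reflection coefficients of the perturbed metric}

Let $v_j=e^{-\lambda_jt}\phi_j$. Let $\ell_k(w)=\partial_t\tilde w(Y_k)$, where $Y_k=(x_0,D_k)$ and $\tilde w$ is the harmonic extension in the cell centred at $Y_k$. This functional has norm $O(k^C)$ on $H^1(M_0)$.

Let $\mathsf e_j$, $\mathsf c_j$ and $\mathsf r_j$ be the functionals $\sum_iS_i(v_j,\cdot)$, where the sum is restricted to the emitters, the correctors and the receivers respectively. Thus
\begin{equation}\label{eq:em}
\mathsf e_j=-\lambda\,\phi_j(x_0)\sum_l\tau_l(\lambda)\,\ell_l,\qquad\|\mathsf e_j\|\leq\lambda^Ce^{-W(\lambda)},\qquad\|\mathsf r_j\|\leq\lambda^Ce^{-\widetilde W(\lambda)}.
\end{equation}
The bracket in \eqref{eq:recv} vanishes when $u=w=v_j$. Hence
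\begin{equation}\label{eq:inv}
\mathsf r_j(v_j)=0 .
\end{equation}

\begin{lemma}\label{lem:form}
Put $\mathsf s_j=\mathsf c_j+\mathsf r_j$. Up to a negligible sequence,
$$R_j(\gamma)-R_j(\gamma_*)=-\mathsf c_j(v_j)+\langle\mathsf e_j,(\G_j^\gamma-\G_j^{\gamma_*})\mathsf e_j\rangle+2\langle\mathsf s_j,\G_j^\gamma\mathsf e_j\rangle+\langle\mathsf s_j,\G_j^\gamma\mathsf s_j\rangle .$$
\end{lemma}

\begin{proof}
Let $V=U_j^{\gamma_0}$ and $U=U_j^\gamma$. Let $\chi(t)$ equal $1$ for $t\leq3/2$ and $0$ for $t\geq2$. The function $\chi v_j$ solves the equation of $V$ up to $O(e^{-\lambda})$, so $V=\chi v_j+O(e^{-\lambda})$ in $H^1$.

Put $E=\sum_iE_{\omega_i}$. If $w$ is $\gamma$-harmonic in the cells, then
$$\int(\gamma-\gamma_0)\nabla V\cdot\nabla w=E(V,w)+O(e^{-\lambda}\|w\|_{H^1}),$$
because $V$ is $g$-harmonic in the cells and $f$ is supported where $\chi=0$. Taking $w=U$ gives
$$R_j(\gamma)-R_j(\gamma_0)=\fa_j^{\gamma_0}(V,U)-\fa_j^\gamma(U,V)=-E(V,U)+O(\lambda e^{-\lambda}).$$
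Next take $w=\G_j^\gamma E(V,\cdot)$. It is $\gamma$-harmonic in the cells, since $E$ depends only on boundary values. We find
$$E(V,U)=\fa_j^\gamma(U,w)=\fa_j^{\gamma_0}(V,w)=E(V,V)-E(V,w)+O(\lambda e^{-\lambda}).$$

By \eqref{eq:cell} and \eqref{eq:K}, $E(V,\cdot)=\mathsf e_j+\mathsf s_j+O(\lambda e^{-3\lambda^a})$. Up to a negligible sequence, we therefore have
$$R_j(\gamma)-R_j(\gamma_0)=-(\mathsf e_j+\mathsf s_j)(v_j)+\langle\mathsf e_j+\mathsf s_j,\G_j^\gamma(\mathsf e_j+\mathsf s_j)\rangle .$$
Subtract the same formula for $\gamma_*$, for which $\mathsf s_j=0$, and use \eqref{eq:inv}.
\end{proof}

\subsection{The correctors}

The second term in Lemma \ref{lem:form} is too large to be absorbed by the receivers. We cancel it with the first term.

\begin{proposition}\label{pr:cor}
For $\|f\|_\infty<\varepsilon_0$ and $\|y\|<1$, there is a holomorphic choice $\kappa=\kappa(f,y)$ such that
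$$R_j(\gamma)-R_j(\gamma_*)-2\langle\mathsf r_j,\G_j^\gamma\mathsf e_j\rangle$$
is negligible. It is real for real $(f,y)$, and $\kappa(0,0)=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:lap} and \eqref{eq:em}, up to a negligible sequence,
\begin{equation}\label{eq:err}
\langle\mathsf e_j,(\G_j^\gamma-\G_j^{\gamma_*})\mathsf e_j\rangle=\lambda^2\phi_j(x_0)^2\sum_{k,l}\alpha_k\alpha_l\int_{[0,1]}e^{-\lambda(D_k+D_l+u)}\,dm_{kl}^\gamma(u).
\end{equation}
The complex measures $m_{kl}^\gamma$ do not depend on $j$, and have total variation $O((kl)^C)$. They are holomorphic in $\gamma$ and vanish for $\gamma=\gamma_*$. Define
$$\mathcal K_{t'}(\gamma)=\sum_{k,l}\alpha_k\alpha_l\int_{[0,1]}L_{t'}\Big(\frac{D_k+D_l+u}{2}\Big)\,dm_{kl}^\gamma(u).$$
The pair $(k,l)$ contributes only to cells with $t_i\geq(D_k+D_l)/2$, and these have $k_i\leq\max(k,l)$. Its total contribution is at most $\alpha_k\alpha_le^{Ck^{b'}+Cl^{b'}}$. Hence $|\mathcal K_{t_i}|=o(1)\delta_i$.

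In the norm $\sup_i|\kappa_{t_i}|/\delta_i$, the holomorphic map $\kappa\mapsto\mathcal K(\gamma(f,y,\kappa))$ thus sends the ball of radius $1/2$ into a ball of radius $o(1)$. By the Cauchy estimates it is a contraction of the ball of radius $1/4$. Let $\kappa(f,y)$ be its fixed point.

We have $\mathsf c_j(v_j)=\lambda^2\phi_j(x_0)^2\sum_{t'}\kappa_{t'}e^{-2\lambda t'}$. By \eqref{eq:int}, this differs from the right-hand side of \eqref{eq:err} by at most
$$\lambda^C\big(e^{-2\lambda^a-\lambda^{b'}/C}+e^{-3\lambda^a}\big),$$
which is negligible because $b'>b$. Moreover,
$$\|\mathsf c_j\|\leq\lambda^C\Big(\sum_ke^{Ck^{b'}}\tau_k(\lambda/2)\Big)^2\leq\exp\big(-2^{1-a}\lambda^a+C\lambda^{b'}\big).$$
Since $2^{1-a}>1$, the other terms of Lemma \ref{lem:form} which contain $\mathsf c_j$ are negligible. Finally, $\langle\mathsf r_j,\G_j^\gamma\mathsf r_j\rangle=O(\lambda^Ce^{-2\lambda^a-2\lambda^b})$ is negligible.
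\end{proof}

\subsection{The receivers}

Let $X=(X',X_t)$ be a vector field along a slice of the collar, split into its tangential and normal parts. Define $\A(X):L^2(N)\to L^2(N;TN)$ by
$$\A(X)\phi=\phi\,X'+X_t\,\nabla_xA^{-1}\phi,$$
where $A^{-1}=0$ on constants. Then $\|\A(X)\|\leq2\sup|X|$.

If $X$ is real and $|X|=1$, the principal symbol $X'+iX_t\xi/|\xi|$ has length one. The pseudodifferential calculus then gives, for some $\nu=\nu(n)$,
\begin{equation}\label{eq:psi}
\|(\A(X)^*\A(X)-I)\phi\|_{L^2}\leq C\|X\|_{C^\nu}^2\|\phi\|_{H^{-1}}.
\end{equation}

Put $\eta=1/100$, $w_k=k^{1-a/2+\eta}$ and $l(k)=\lfloor\mu_k\rfloor$. Let $\Pi_k$ be the orthogonal projector onto the $\phi_j$ with $j$ high and $|\lambda_j-\mu_k|\leq w_k$. Write $\vartheta_l=\tau_l/\tau$ and $\tilde\vartheta_k=\tilde\tau_k/\tilde\tau$, so that $\sum\vartheta_l=\sum\tilde\vartheta_k^2=1$. Identify $y\in\ell^2$ with $\sum_{j\text{ high}}y_j\phi_j$. We define
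\begin{equation}\label{eq:beta}
X_k=\nabla H^{\gamma_0}_{Y_{l(k)}}\big|_{t=\widetilde D_k},\qquad z_k=\Pi_k\tilde\vartheta_k(A)y,\qquad\beta_k=|X_k|^{-1}\A\big(X_k/|X_k|\big)z_k .
\end{equation}
By Lemma \ref{lem:dip}, $|X_k|\geq C^{-1}$. Hence $\|\beta_k\|_{L^2}\leq C\|z_k\|$.

Suppose that $|l-\mu_k|\leq2w_k$. Then
\begin{equation}\label{eq:dist}
|D_l-D_{l(k)}|\leq Ck^{-1/2+\eta},\qquad\widetilde D_k-D_l\geq k^{b-1}/C,\qquad D_l\geq k^{b-1}/C .
\end{equation}
Below, we apply \eqref{eq:green} at these distances, with a number of derivatives which depends only on $n$. We choose $b$ so close to $1$ that \emph{each resulting loss is at most $Ck^\eta$}. This applies in particular to $\|X_k/|X_k|\|^2_{C^\nu}$. The bound $\|\beta_k\|_{C^1}\leq k^C\|y\|$ follows, since $z_k$ has frequency at most $2k$.

\begin{proposition}\label{pr:rec}
For $\gamma$ as above, in $\ell^2$ of the high indices,
$$\Big\|\big(2Z_j^{-1}\langle\mathsf r_j,\G_j^\gamma\mathsf e_j\rangle\big)_j-y\Big\|\leq(C\varepsilon_0+o(1))\|y\| .$$
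\end{proposition}

\begin{proof}
For $u=v_j$, the bracket in \eqref{eq:recv} equals
$$-\lambda^2e^{-\lambda\widetilde D_k}\,\A\big(\nabla(w+\lambda^{-1}w_t)\big)\phi_j .$$
So the $j$-th term of our sequence is $\sum_{k,l}\tilde\vartheta_k(\lambda)\vartheta_l(\lambda)I_{jkl}$, where
$$I_{jkl}=\sum_\nu|N_{k\nu}|\,\Big[\beta_k\cdot\A\big(\nabla(\tilde w+\lambda^{-1}\tilde w_t)\big)\phi_j\Big](x_{k\nu}),\qquad w=\G_j^\gamma\ell_l .$$
In all cases, $|I_{jkl}|\leq(\lambda+k+l)^C\|y\|$.

\smallskip\noindent\emph{Step 1: localization.}
Call $(j,k,l)$ \emph{central} if $|\lambda_j-\mu_k|\leq w_k$ and $|l-\mu_k|\leq2w_k$. By \eqref{eq:w1} and \eqref{eq:w2}, the non-central triples contribute $O(\exp(-\lambda^{2\eta}/C))\|y\|$ to the $j$-th term. This is $o(1)\|y\|$ in $\ell^2$. The same bounds show that, for fixed $k$,
\begin{equation}\label{eq:cen}
\sum_{l\text{ central}}\vartheta_l(\lambda_j)=1+O(k^{-\infty}),\qquad\sum_{l\text{ central}}\sup_j\vartheta_l(\lambda_j)\leq Ck^\eta .
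\end{equation}

\smallskip\noindent\emph{Step 2: the fields.}
Let $(j,k,l)$ be central. Suppose that a function is $\gamma$-harmonic in a cell with $k_i\geq k/C$. By \eqref{eq:cell} and interior estimates, its derivatives of order $1$ and $2$ at the centre differ from those of its $g$-harmonic extension by $O(e^{-k^a/C})$ times its energy norm. This has two consequences. We may drop the tildes in $I_{jkl}$. And, by duality, $h_l:=\G^\gamma\ell_l$ differs from $H^\gamma_{Y_l}$ by $O(e^{-k^a/C})$ in energy norm outside the cell of $Y_l$.

By \eqref{eq:lap},
$$\G_j^\gamma\ell_l=h_l+\int_0^1e^{-\lambda u}h_{l,u}\,du+O(e^{-\lambda/2}),$$
where $h_{l,u}$ is independent of $j$ and $\gamma$-harmonic in $\{t>0\}$. By \eqref{eq:green} and \eqref{eq:dist}, the derivatives of order $1$ to $3$ of $h_l$ and $h_{l,u}$ are $O(k^\eta)$ on the slice $t=\widetilde D_k$. On this slice we also have
$$|\nabla(h_l-h_{l(k)})|\leq Ck^{-1/2+2\eta}.$$

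For $p'$ large, we may now replace the Riemann sum $I_{jkl}$ by the corresponding integral. The error is $O(k^{-2n})\|y\|$, and its total contribution to the $\ell^2$ norm is $o(1)\|y\|$.

We also need the estimate
\begin{equation}\label{eq:close}
|\nabla h_{l(k)}-X_k|\leq C\varepsilon_0+o(1)\qquad\text{on }t=\widetilde D_k .
\end{equation}
To see it, put $l=l(k)$ and $h^0=\G^{\gamma_0}\ell_l$. This function equals $H^{\gamma_0}_{Y_l}$ outside the cell of $Y_l$. The difference $h_l-h^0$ vanishes on $\partial M$ and solves
$$\mathrm{div}\big(\gamma\nabla(h_l-h^0)\big)=-\mathrm{div}\,F,\qquad F=(\gamma-\gamma_0)\nabla h^0 .$$
On the support of each $\omega_i$, the first two derivatives of $h^0$ are $O(k_i^C)$. This follows from \eqref{eq:green} if $t_i\geq2D_l$, and from $l\leq Ck_i$ otherwise. By \eqref{eq:cell}, $\|F\|_{C^1(\{t\leq3/2\})}=o(1)$ and $\|F\|_{L^2}\leq C\varepsilon_0+o(1)$. Energy and Schauder estimates give \eqref{eq:close}.

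\smallskip\noindent\emph{Step 3: summation.}
Fix $k$, and view $\sum_{l\text{ central}}\vartheta_l(\lambda_j)I_{jkl}$, with integrals in place of Riemann sums, as a vector indexed by $j$. It equals $\Pi_k\A(\nabla h_{l(k)})^*\beta_k$ plus sums and integrals of terms
$$\psi(\lambda_j)\,\langle\beta_k,\A(X)\phi_j\rangle,\qquad X\text{ independent of }j .$$
By Bessel's inequality, such a term has $\ell^2$ norm at most $2\sup|\psi|\sup|X|\,\|\beta_k\|_{L^2}$.

These terms come from $h_l-h_{l(k)}$, from $\lambda^{-1}\partial_t$, from the integral in $u$, and from the error in the first part of \eqref{eq:cen}. The second and third kinds carry a factor $O(1/k)$. By Step 2 and \eqref{eq:cen}, their total norm is $O(k^{-1/2+3\eta})\|\beta_k\|_{L^2}$.

By \eqref{eq:close}, \eqref{eq:beta} and \eqref{eq:psi}, our vector is therefore
$$z_k+z_k',\qquad\|z_k'\|\leq(C\varepsilon_0+o(1))\|z_k\| .$$
Since $\sum\tilde\vartheta_k^2=1$, we have $\sum\|z_k\|^2\leq\|y\|^2$, and the Cauchy--Schwarz inequality gives
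$$\Big\|\sum_k\tilde\vartheta_k(A)\Pi_kz_k'\Big\|^2\leq\sum_k\|z_k'\|^2 .$$
Finally, $\sum_k\tilde\vartheta_k(A)z_k=y+o(1)\|y\|$ by \eqref{eq:w1} and \eqref{eq:w2}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Let $\gamma=\gamma(f,y,\kappa(f,y))$, and define
$$\mathcal F(f,y)=\big(Z_j^{-1}(R_j(\gamma)-R_j(\gamma_*))\big)_{j\text{ high}} .$$
By Propositions \ref{pr:cor} and \ref{pr:rec}, we can choose $\varepsilon_0$, and then any large $k_0$, so that
$$\|\mathcal F(f,y)-y\|\leq1/10\qquad\text{for }\|f\|_\infty<\varepsilon_0,\quad\|y\|<1 .$$
The map $\mathcal F$ is bounded and has holomorphic coordinates, so it is holomorphic. By the Cauchy estimates, $y\mapsto y-\mathcal F(f,y)$ is a contraction of the ball of radius $1/2$. Its fixed point $y(f)$ is holomorphic in $f$, and real for real $f$.

Let $\gamma_f$ be the corresponding conductivity. It equals $\gamma_0+f$ on $\Omega$ and $1$ for $t\leq0$. The difference $\gamma_f-\gamma_0-f$ is holomorphic in $f$ and $o(1)$ in each $C^\nu$. By Lemma \ref{lem:refl}, for real $f$,
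$$\sigma_j(\gamma_f)=\sigma_j(\gamma_*)\qquad\text{for every high }j .$$

It remains to fix the finitely many other eigenvalues, say those with $j<J$. By \eqref{eq:br}, they are separated from the rest of the spectrum. Using the Riesz projector, we see that
$$\Phi(f)=\Big(\sum_{j<J}\sigma_j(\gamma_f)^i\Big)_{1\leq i\leq J}\in\R^J$$
is real-analytic on the real ball of $\mathcal X$. These power sums determine $\sigma_0,\dots,\sigma_{J-1}$.

The rank of $d\Phi$ attains its maximum $r\leq J$ on an open set, hence at some $f_1\in C_c^\infty(\Omega)$. By analyticity, it does so at $f_*=sf_1$ for arbitrarily small $s$. Choose an $r$-dimensional complement $\mathcal T'\subset C_c^\infty(\Omega)$ of $\ker d\Phi(f_*)$. By the constant rank theorem, the level set of $\Phi$ through $f_*$ is locally an analytic graph
$$\xi\longmapsto f_*+\xi+\psi(\xi),\qquad\xi\in\ker d\Phi(f_*),\quad\psi(\xi)\in\mathcal T',\quad\psi(\xi)=O(\|\xi\|_\infty^2).$$
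Set
$$\mathcal T=C_c^\infty(\Omega)\cap\ker d\Phi(f_*),\qquad c_\xi=\big(\gamma_{f_*+\xi+\psi(\xi)}\big)^{2/(n-2)} .$$
These functions are smooth and pairwise distinct, and they satisfy (1)--(4). Choosing $f_0$ small, then $k_0$ large, then $s$ small makes $c_0$ as close to $1$ as we wish. \qed

\section{Further results and remarks}\label{sec:fur}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Metrics on $\partial M$ without non-trivial isometries form an open dense set \cite{Eb}, and Anosov metrics form an open set. By Theorem \ref{th:tame}, there is a tame metric $h$ without non-trivial isometries. It can be taken Anosov with simple length spectrum if $\partial M$ admits an Anosov metric. Extend $h$ to a metric $g$ on $M$ which is a product near the boundary, and apply Theorem \ref{th:main}.

An isometry from $c_\xi g$ to $c_{\xi'}g$ restricts to the identity on $\partial M$. Following normal geodesics, it is the identity near $\partial M$. It is also a conformal transformation of $g$. In dimension $n\geq3$, such a transformation is determined by its $2$-jet at one point \cite[Chapter IV]{Ko}. So it is the identity, and $\xi=\xi'$.
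\end{proof}

Florentin asks in \cite[Section 5]{Fl} for distinct Steklov isospectral potentials, and suggests looking at boundaries whose length spectrum is not simple. No such restriction is needed. Let $\Lambda_{g,V}$ be the Dirichlet-to-Neumann map of $-\Delta_g+V$.

\begin{corollary}\label{cor:pot}
Under the assumptions of Theorem \ref{th:main}, there is an infinite-dimensional family of distinct smooth potentials $V_\xi$, supported in the interior of $M$, such that all the $\Lambda_{g,V_\xi}$ have the same spectrum.
\end{corollary}

\begin{proof}
Put $w_\xi=c_\xi^{(n-2)/4}$ and $V_\xi=\Delta_gw_\xi/w_\xi$. Multiplication by $w_\xi$ sends $c_\xi g$-harmonic functions to solutions of $(-\Delta_g+V_\xi)u=0$. Since $w_\xi=1$ near the boundary, $\Lambda_{g,V_\xi}=\Lambda_{c_\xi g}$. The potential determines $w_\xi$, which is the solution with boundary value $1$. Hence the $V_\xi$ are distinct.
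\end{proof}

The same section of \cite{Fl} asks whether compactness theorems for Laplace isospectral conformal metrics, such as \cite{BPY}, have a Steklov analogue. For plane domains, see \cite{JW}. In dimension $n\geq3$, compactness fails in general.

\begin{corollary}\label{cor:comp}
The isospectral metrics $c_\xi g$ of Theorem \ref{th:main} have unbounded scalar curvature. In particular, they do not form a precompact set in the $C^2$ topology modulo diffeomorphisms.
\end{corollary}

\begin{proof}
The functions $w_\xi$ are bounded above and below. If the scalar curvatures were bounded, the formula for a conformal change would bound $\Delta_gw_\xi$. The $w_\xi$ would then be precompact in $C^0$. By (3), so would be a ball of the infinite-dimensional normed space $(\mathcal T,\|\cdot\|_\infty)$, which is impossible.
\end{proof}

Two questions remain open. Our deformations pass through $c_0g$, which is close to $g$, and we do not know whether $g$ itself can be deformed. We also do not know whether the product structure near the boundary can be dropped. It is used through the exact solutions $v_j$.

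\appendix

\section{Density of tame metrics}\label{app}

We prove Theorem \ref{th:tame} by showing that a suitable random conformal perturbation of a given metric $h_0$ is almost surely tame. Let $d=\dim N\geq2$. In this appendix, $S$ is a large power of $2$ and inner products are Hermitian. Exponents $C$ in $S^C$ depend only on $d$ unless another dependence is indicated.

\subsection{The random metric}

Cover $N$ by finitely many small $h_0$-balls of equal radius, and let $\Sigma$ be the union of their boundary spheres. The set $\Sigma$ is connected. Every sufficiently long geodesic meets it. No geodesic segment is contained in it, because small spheres are strictly convex. By compactness, there is a small $\varrho>0$ such that every sufficiently long geodesic meets both
$$\mathcal U_1=\{\dist(\cdot,\Sigma)>5\varrho\}\qquad\text{and}\qquad\mathcal U_2=\{\dist(\cdot,\Sigma)<\varrho\}.$$
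This remains true for metrics $C^2$-close to $h_0$.

For such metrics we have the standard geometric control estimate (see \cite{BZ} and \cite[Chapter 5]{Zw})
\begin{equation}\label{eq:obs}
\|u\|_{L^2}\leq C\|u\|_{L^2(\mathcal U_i)}+C\lambda^{-1}\|(\Delta+\lambda^2)u\|_{L^2},\qquad\lambda\text{ large},\quad i=1,2 .
\end{equation}
Its proof by defect measures shows that it is uniform on $C^\infty$-compact sets of metrics.

Fix $x_0\in\Sigma$. There is an integer $L$ such that every $z_0\in\mathcal U_2$ is joined to $x_0$ by a chain $z_0,\dots,z_L=x_0$ in $\{\dist(\cdot,\Sigma)<2\varrho\}$, with consecutive distances in $[\varrho/10,\varrho/2]$. Choose exponents $4/5=\theta_0<\theta_1<\dots<\theta_{L+1}<1$.

Let $\mathcal E(T)$ be the real span of the eigenfunctions of $h_0$ with frequency at most $T$, with the $C^2$ norm. Its dimension is $O(T^d)$. For some $m_0=m_0(d)$, every smooth $f$ lies within $CT^{-1}\|f\|_{C^{m_0}}$ of $\mathcal E(T)$ in $C^2$. Let $\chi$ be a cutoff supported in $\{\dist(\cdot,\Sigma)>4\varrho\}$ and equal to $1$ near $\overline{\mathcal U_1}$. We put $h=e^{2F}h_0$, where
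$$F=\sum_{S\geq S_0}\Big(\alpha(S)\,\chi\,\xi_{S,0}+\sum_{i=1}^{L+1}\epsilon_i(S)\,\xi_{S,i}\Big),\qquad\epsilon_i(S)=e^{-S^{\theta_i}/2}.$$
The $\xi_{S,i}$ are independent, and uniformly distributed in the unit ball of $\mathcal E(T_{S,i})$. Here $T_{S,i}=\exp(S^{(\theta_{i-1}+\theta_i)/2})$ for $i\geq1$, and $T_{S,0}$ is a fixed power of $S$, chosen in Lemma \ref{lem:gap}.

The amplitude $\alpha(S)=O(S^{-\infty})$ is defined below. All possible $F$ lie in a compact subset of $C^\infty(N)$, which shrinks to $0$ as $S_0\to\infty$. On $\{\dist(\cdot,\Sigma)<4\varrho\}$, their bounds do not depend on $\alpha$.

\subsubsection*{Beams}
Let $\delta=S^{-1/4}$ and $\lambda\in[S/2,3S]$, and let $z,z'$ be consecutive points of a chain. There is a function $w$ such that
\begin{equation}\label{eq:beam}
(-\Delta-\lambda^2)w=\nu+\nu'+e,\qquad|\mathrm{Im}\langle w,\nu'\rangle|\geq S^{-C},\qquad\|e\|_{L^2}\leq r(S).
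\end{equation}
Here $\nu$ and $\nu'$ are supported in $B(z,\delta)$ and $B(z',\delta)$, the functions $w,\nu,\nu'$ are bounded by $S^C$, and $r(S)=O(S^{-\infty})$.

This is the WKB construction. Take polar coordinates $(r,\omega)$ centred slightly behind $z$ on the geodesic through $z$ and $z'$. Solve the transport equations for $e^{i\lambda r}\sum_{m}\lambda^{-m}a_m$, with $a_0$ of angular width $\delta/C$. Each step gains a factor $(\lambda\delta^2)^{-1}=O(S^{-1/2})$, and we let the number of steps grow slowly with $S$. Then cut off in $r$, at scale $\delta/C$, near $z$ and $z'$. The commutators with the cutoff are $\nu$ and $\nu'$. The flux $|\mathrm{Im}\langle w,\nu'\rangle|$ is comparable to $\lambda\delta^{d-1}$.

The construction takes place in $\{\dist(\cdot,\Sigma)<3\varrho\}$, so $r(S)$ can be chosen independently of $\alpha$. We now define
$$\alpha(S)=\max\big(r(S)^{1/10},\,e^{-\log^2S}\big).$$

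Fix $S$, and condition on the variables of all the other scales. Let $h^{(i)}$, for $-1\leq i\leq L+1$, be the metric obtained by setting $\xi_{S,i'}=0$ for $i'>i$. Thus $h^{(L+1)}=h$.

For an energy $E=O(S^2)$, put $\mathcal L_E=2E-\frac{d-2}{2}\Delta$. Under a small change of metric by $e^{2f}$, the substitution $\psi=e^{(d-2)f/2}\phi$ turns the eigenvalue equation into
\begin{equation}\label{eq:pert}
\big(-\Delta-E-(\mathcal L_Ef)+O(S^2\|f\|_{C^2}^2)\big)\psi=0,
\end{equation}
where the last two terms are multiplication operators.

\subsection{Gaps between eigenvalues}

\begin{lemma}\label{lem:gap}
With probability $1-O(1/S)$, each eigenvalue of $-\Delta_{h^{(0)}}$ in $[S^2/2,8S^2]$ is simple and at distance at least $2\alpha^2$ from the others.
\end{lemma}

\begin{proof}
\emph{A matrix estimate.} Let $\psi_1,\dots,\psi_P$ be real vectors with $\sum|\psi_x|^2\leq S^C$, in a space of dimension at most $S^C$, where $P\leq S^C$. Assume that $\sum\psi_x\otimes\psi_x\geq C^{-1}$, even after removing any one term. Let $H$ be any real symmetric matrix, and put $H_s=H+\sum s_x\psi_x\otimes\psi_x$, with $s_x$ independent and uniform in $[0,1]$. We claim that
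\begin{equation}\label{eq:min}
\mathbb P(H_s\text{ has two eigenvalues within }\epsilon)\leq S^{C_0}\epsilon .
\end{equation}

For an interval $I$, let $n_I$ be the number of eigenvalues in $I$. Then $n_I\leq C\sum_x\langle\psi_x,1_I(H_s)\psi_x\rangle$. By spectral averaging \cite{SW}, the integral of the $x$-th term over $s_x$ is at most $|I|$. So $\mathbb P(n_I\geq1)\leq CP|I|$, also when one $s_x$ is set to $0$.

If $n_I\geq2$, interlacing shows that $n_I\geq1$ after setting $s_x=0$. This last event does not depend on $s_x$. Averaging again gives $\mathbb P(n_I\geq2)\leq(CP|I|)^2$. The eigenvalues stay within $S^C$ of those of $H$, so $S^C/\epsilon$ overlapping intervals of length $2\epsilon$ suffice. This proves \eqref{eq:min}.

\smallskip\noindent\emph{Reduction to clusters.} Let $M_1$ be a large exponent, chosen last. Split the spectrum of $h^{(-1)}$ into clusters, by cutting at all gaps larger than $S^{-M_1}$. The $O(S^d)$ clusters which meet $[S^2/3,9S^2]$ have diameter $O(S^{d-M_1})$.

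Fix one of them, with eigenpairs $(E_j,\phi_j)$, and let $E$ be one of the $E_j$. Let $\|f\|_{C^2}\leq C\alpha$. By \eqref{eq:pert}, the perturbed eigenvalues of the cluster are those of the matrix
$$\mathrm{diag}(E_j)-\Big(\int(\mathcal L_Ef)\phi_j\phi_{j'}\Big)_{j,j'},$$
up to $O(\alpha S^{d-M_1}+\alpha^2S^{C+M_1})$.

By \eqref{eq:obs}, every normalized combination of these $\phi_j$ is at least $C^{-1}$ in modulus somewhere in $\mathcal U_1$. Its gradient is at most $S^C$. Take an $S^{-C}$-net of $\mathcal U_1$, with each point listed twice. The vectors $\psi_x=(\phi_j(x))_j$ then satisfy the assumptions of \eqref{eq:min}. Put $\epsilon=S^{-C_0-d-2}$.

For each $x$, take a bump function of integral $1$ and radius $S^{-C}$ at $x$, and apply $-\mathcal L_E^{-1}$ to it. The result is $O(S^C)$ in $C^{m_0}$. By semiclassical ellipticity it is $O(S^{-\infty})$ in $C^2$ where $\chi\neq1$. If $T_{S,0}$ is a large enough power of $S$, we can therefore approximate it by $f_x\in\mathcal E(T_{S,0})$ with $\|f_x\|_{C^2}\leq S^C$ and
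$$\Big\|\Big(\int\mathcal L_E(\chi f_x)\phi_j\phi_{j'}\Big)_{j,j'}+\psi_x\otimes\psi_x\Big\|\leq\frac{\epsilon}{10P}.$$
None of these exponents depends on $M_1$.

\smallskip\noindent\emph{Conclusion.} Let $\zeta=S^{-C_1}\sum s_xf_x$, with the $s_x$ independent of $\xi_{S,0}$. Choose $C_1$ so that $\|\zeta\|\leq S^{-d-2}/\dim\mathcal E(T_{S,0})$. A comparison of volumes of balls shows that the laws of $\xi_{S,0}$ and $\xi_{S,0}+\zeta$ differ by $O(S^{-d-2})$ in total variation.

For the second law, condition on $\xi_{S,0}$ and apply \eqref{eq:min}. Take $M_1$ so large that the errors above are at most $\alpha S^{-C_1}\epsilon/10$. With probability $1-O(S^{-d-2})$, all gaps in the cluster then exceed $\alpha S^{-C_1}\epsilon/2\geq2\alpha^2$. Summing over the clusters proves the lemma.
\end{proof}

\subsection{Values of eigenfunctions at a point}

Assume that the conclusion of Lemma \ref{lem:gap} holds. The $\epsilon_i$ are smaller than every power of $\alpha$, so gaps of size $\alpha^2$ persist for all the $h^{(i)}$. We follow one eigenvalue from that range, and write $\phi^{(i)}$ for its normalized eigenfunction. By \eqref{eq:obs}, $|\phi^{(0)}(z_0)|\geq C^{-1}$ at some $z_0\in\mathcal U_2$. Fix a chain from $z_0$ to $x_0$.

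Let $\mathcal B_i=B(z_i,\delta)$ for $i\leq L$, and $\mathcal B_{L+1}=\{x_0\}$. Consider the property
$$(\mathrm P_i)\qquad\sup_{\mathcal B_i}|\phi^{(i)}|\geq e^{-S^{\theta_i}} .$$
Property $(\mathrm P_0)$ holds.

\begin{lemma}\label{lem:hop}
If $(\mathrm P_{i-1})$ holds, then $(\mathrm P_i)$ holds with probability $1-O(S^{-\infty})$ with respect to $\xi_{S,i}$.
\end{lemma}

\begin{proof}
We work with the metric $h^{(i-1)}$. Write $\phi=\phi^{(i-1)}$, let $E=\lambda^2$ be its eigenvalue, and let $R$ be the inverse of $-\Delta-E$ on $\phi^\perp$, extended by $R\phi=0$. Then $\|R\|\leq\alpha^{-2}$. By \eqref{eq:pert} and elliptic regularity, after a change of metric by $e^{2f}$ with $\|f\|_{C^2}\leq\epsilon_i$, the eigenfunction is, up to a factor $1+o(1)$,
\begin{equation}\label{eq:first}
\phi+R\big((\mathcal L_Ef)\phi\big)+O\big(\alpha^{-C}\|f\|_{C^2}^2\big)
\end{equation}
in the uniform norm. So we may assume that $\sup_{\mathcal B_i}|\phi|\leq S^{-C'}$ for a large $C'$; otherwise $(\mathrm P_i)$ holds surely.

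\smallskip\noindent\emph{Step 1.} We show that there are $z\in\mathcal B_i$ and $x\in\mathcal B_{i-1}$ with
$$\dist(z,x)\geq S^{-2},\qquad|R(z,x)|\geq S^{-C}.$$
For $i\leq L$, take the beam \eqref{eq:beam} from $z_{i-1}$ to $z_i$. We have $w=R(\nu+\nu'+e)+\langle w,\phi\rangle\phi$. Pair this with $\nu'$ and take imaginary parts. The term $\langle R\nu',\nu'\rangle$ is real. The term with $e$ is $O(S^Cr(S)\alpha^{-2})=O(S^{-\infty})$. The term with $\phi$ is small, by our assumption on $\mathcal B_i$. Hence $|\langle R\nu,\nu'\rangle|\geq S^{-C}$, and the claim follows.

For $i=L+1$, let $v$ solve $(\Delta+E)v=0$ in a ball of radius $1/(CS)$ about $x_0$, with boundary value $1$. Then $1\leq v\leq2$. Multiply $v$ by a cutoff equal to $1$ on the ball of half the radius. We obtain $w$ with $w(x_0)\geq1$ such that $\nu=(-\Delta-E)w$ is supported in an annulus. Evaluating $w=R\nu+\langle w,\phi\rangle\phi$ at $x_0$ gives $|R\nu(x_0)|\geq1/2$, and the claim follows again.

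\smallskip\noindent\emph{Step 2.} By elliptic regularity, $|\nabla R(z,\cdot)|\leq S^C\alpha^{-2}$ near $x$. So $R(z,\cdot)$ has constant sign and modulus at least $S^{-C}$ on $B(x,\alpha^3)$.

The function $e^{\lambda t}\phi$ is harmonic on $N\times\R$. On the ball of radius $10\delta$ about $(x,0)$, it is at most $\exp(CS^{3/4})$. By $(\mathrm P_{i-1})$, its supremum on the ball of radius $2\delta$ is at least $\exp(-S^{\theta_{i-1}})$. Its doubling exponent is therefore $O(S^{\theta_{i-1}})$, and monotonicity of the frequency \cite{GL} propagates this bound to smaller balls. Since $\log(1/\alpha)\leq\log^2S$, we get
$$\sup_{B(x,\alpha^3/2)}|\phi|\geq\exp\big(-CS^{\theta_{i-1}}\log^2S\big).$$
As $|\nabla\phi|\leq S^C$, the function $\phi$ has constant sign and a lower bound of this form on a ball whose radius is also of this form.

Let $V\geq0$ be a bump function in that ball, and let $f=\mathcal L_E^{-1}V$, normalized in $C^{m_0}$. Then
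$$|R((\mathcal L_Ef)\phi)(z)|\geq\exp\big(-CS^{\theta_{i-1}}\log^2S\big).$$
Approximating $f$ in $\mathcal E(T_{S,i})$, we conclude that the linear functional $f\mapsto R((\mathcal L_Ef)\phi)(z)$ has norm $\mathcal N\geq\exp(-CS^{\theta_{i-1}}\log^2S)$ on this space.

\smallskip\noindent\emph{Step 3.} On the unit ball of an $m$-dimensional normed space, a linear functional of norm $\mathcal N$ has probability density at most $m/(2\mathcal N)$, by the Brunn--Minkowski inequality. Take $f=\epsilon_i\xi_{S,i}$. The sum of the first two terms of \eqref{eq:first} at $z$ has modulus at least $\epsilon_i^{3/2}$, except with probability
$$O\big(T_{S,i}^d\,\epsilon_i^{1/2}/\mathcal N\big)=O(S^{-\infty}).$$
The remainder is $O(\alpha^{-C}\epsilon_i^2)$. Hence $|\phi^{(i)}(z)|\geq\epsilon_i^2=e^{-S^{\theta_i}}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:tame}}

Apply Lemma \ref{lem:hop} for $i=1,\dots,L+1$ to each of the $O(S^d)$ eigenvalues. With probability $1-O(1/S)$, every $\lambda_j\in[S,2S]$ satisfies
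$$\lambda_{j+1}^2-\lambda_j^2\geq\alpha(S)^2,\qquad|\phi_j(x_0)|\geq e^{-S^{\theta_{L+1}}} .$$
The sum of $1/S$ over the powers of $2$ converges. By the Borel--Cantelli lemma, $h$ is almost surely tame. Letting $S_0\to\infty$ gives density in the conformal class.

Suppose finally that $h_0$ is Anosov and that $S_0$ is large. By structural stability, all the metrics $h$ are Anosov. Their closed geodesics form a countable family, with lengths which are $C^1$ functions of $F$.

Let $\Gamma$ and $\Gamma'$ be two closed geodesics which are distinct up to orientation. The derivative of the difference of their lengths is $f\mapsto\int_\Gamma f-\int_{\Gamma'}f$. It is non-zero, so it is non-zero on $\mathcal E(T_{S,1})$ for some $S$. For each $S$, the event that the two lengths agree while this partial derivative is non-zero has probability $0$, by the implicit function theorem and Fubini's theorem. Taking a countable union, $h$ almost surely has simple length spectrum. \qed

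\end{document}
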